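\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylemma}[thm]{Key-Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\UCF}{\underline{\mathcal{F}}}
\newcommand{\Tt}{\langle t\rangle}
\newcommand{\minors}{{\textstyle\bigwedge^{\!s}}}

\title{A short proof that uniformizability of $t$-motives\\ is an open condition}
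\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
B\"ockle and Hartl proved that in a rigid analytic family of $t$-motives, or more generally of locally free $\tau$-sheaves, the analytically trivial fibers form a Berkovich open set. We give a short proof of this theorem in its full generality. It rests on a criterion for analytic triviality by three strict inequalities between norms of matrices. These matrices are defined over the residue field of the point in question, so no \'etale neighborhood has to be constructed, and openness follows from the definition of the Berkovich topology.
\end{abstract}

\section*{Introduction}

Every complex abelian variety is the quotient of its Lie algebra by a lattice, and Drinfeld \cite{drinfeld} proved the corresponding statement for his elliptic modules. For their higher dimensional relatives, the abelian $t$-modules of Anderson, it can fail. By \cite[Thm.~4]{anderson} such a module is uniformizable exactly when its $t$-motive is \emph{analytically trivial}. This means that the equation
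\begin{equation}\label{Inv}
\Phi\;=\;\Delta\,\sigma(\Phi)
\end{equation}
has a solution $\Phi$ of full rank whose entries are power series converging for $|t|\le1$. Here $\Delta$ is the matrix defining the motive, and $\sigma$ raises the coefficients of a power series to the $q$-th power.

B\"ockle and Hartl \cite{BH} studied how this property depends on parameters. Their main theorem \cite[Thm.~5.5]{BH} says that for a locally free $\tau$-sheaf on an affinoid space $X$, the points with analytically trivial fiber form an open subset of the Berkovich space $\CM(X)$. The purpose of this article is to give a simpler proof, cf.\ Theorem~\ref{Open}. As in \cite{BH}, the coefficient ring $A$ is arbitrary, $X$ need not be reduced, and $\tau$ need not be injective.

\smallskip

The difficulty is that a solution of (\ref{Inv}) at a point $x$ is usually not defined over the residue field $k(x)$. It therefore cannot be approximated by functions on a neighborhood of $x$. The proof in \cite{BH}, which is the only one we know in the literature, deals with this geometrically. It obtains local coordinates from a theorem of L\"utkebohmert \cite{lubo}, builds an \'etale space over $X$ by adjoining finitely many coefficients of $\Phi$, and bounds the other coefficients recursively on a suitable affinoid \cite[Key-Lemma~3.1]{BH}. Results of de Jong and van der Put \cite{JongPut} show that the image of this affinoid is a neighborhood of $x$. A specialization argument \cite[Cors.~3.2 and~4.3]{BH} then controls the rank in the other fibers. Related openness theorems over Robba rings and their analogues are due to Hartl \cite{hartl} and to Kedlaya and Liu \cite[\S7.3]{KL}. The latter authors also pass to an \'etale neighborhood and use that its image is open.

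\smallskip

We change the equation instead of the base. Consider
\begin{equation}\label{Twisted}
P\;=\;\Delta\,\sigma(P)\,E\,,
\end{equation}
where $P$ is a rectangular matrix and the second unknown $E$ is an invertible matrix that does not involve $t$. The substitution $\Phi=PG$ with $\sigma(G)=EG$ leads back and forth between solutions of (\ref{Inv}) over an algebraically closed field and solutions of (\ref{Twisted}) over $k(x)$ \emph{itself}. Moreover $\sigma$ contracts small elements, so an approximate solution of (\ref{Twisted}) is as good as an exact one. An approximate solution can be written down with finitely many fractions of functions on $X$, and it remains an approximate solution near $x$. This proves the theorem.

Section~\ref{SectDef} contains the definitions and some classical linear algebra. In Section~\ref{SectKey} we compare the two equations and derive the criterion, Key-Lemma~\ref{Key}. The theorem follows in Section~\ref{SectOpen}. This proof uses no result of \cite{BH} and none of the geometric tools listed above. Section~\ref{SectCover} is a complement, which shows that the matrix $E$ also supplies a trivializing covering. We do not revisit the results of \cite{BH} on temperate coverings, the fundamental sequence or the exponential map. Analytic points are recalled in an appendix.

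\smallskip

Several ingredients are known. Correcting an approximate solution of a Frobenius equation by iteration is a standard method, used for example in \cite{hartl} and \cite{KL}. That solutions of (\ref{Inv}) are defined over a finite separable extension is contained in \cite[Key-Lemma~3.1]{BH}. Encoding such an extension in a matrix $E$ goes back to Lang \cite{lang} and Katz \cite[\S4.1]{katz}, and the $t$-motives with constant matrix $E^{-1}$ are Artin $t$-motifs in the sense of Taelman \cite{taelman}. What appears to be new is the criterion over the residue field and its use in place of \'etale neighborhoods.

\section{$\tau$-Sheaves and their Invariants}\label{SectDef}

In this section we express analytic triviality in terms of a single matrix.

\subsection{Definitions}

Let $A$ be the ring of functions regular outside a closed point $\infty$ on a smooth projective geometrically irreducible curve over $\Fq$. Let $L$ be a complete valued extension of the completion of $\Frac A$ at $\infty$. We fix a non-constant $t\in A$. Then $A$ is free over $\Fq[t]$ of some finite rank $e$.

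By a \emph{Banach $\Fq$-algebra} we mean a commutative $\Fq$-algebra $B$ that is complete for a submultiplicative ultrametric norm. The Tate algebra $B\Tt$ consists of the series $\sum b_jt^j$ with $b_j\to0$. It carries the Gauss norm $\max_j|b_j|$ and the endomorphism $\sigma(\sum b_jt^j)=\sum b_j^qt^j$. We apply $\sigma$ to matrices entry by entry, and write $|P|$ for the largest norm of an entry of $P$. Thus $|PQ|\le|P|\,|Q|$ and $|\sigma(P)|\le|P|^q$. Ranks of matrices and modules over a domain are taken over its field of fractions.

Let $X=\Spm B$ be an affinoid space over $L$ and put $A(1)=A\otimes_{\Fq[t]}L\Tt$. The space $X\times_L\Spm A(1)$ is affinoid, so we may describe the locally free objects of \cite[Def.~1.2]{BH} by their global sections.

\begin{Def}
A \emph{locally free rigid analytic $\tau$-sheaf over $A(1)$ on $X$} is a pair $\UCF=(M,\tau)$, where $M$ is a finitely generated projective $A\otimes_{\Fq[t]}B\Tt$-module and $\tau:M\to M$ is an $A$-linear map with $\tau(fm)=\sigma(f)\,\tau(m)$ for $f\in B\Tt$ and $m\in M$.
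\end{Def}

The rank of $M$ is constant over each connected component of $X$, and the components define open and closed subsets of $\CM(X)$. So we may assume throughout that $M$ has constant rank~$r$.

For $x\in\CM(X)$ let $F$ be a complete algebraically closed extension of $k(x)$. The map $\tau\otimes\sigma$ acts on $M_x:=M\otimes_{B\Tt}F\Tt$, and its invariants form an $A$-module $M_x^\tau$.

\begin{Def}[{\cite[Def.~5.1]{BH}}]
The fiber $x^*\UCF$ is \emph{analytically trivial} if $\rk_AM_x^\tau=r$.
\end{Def}

Proposition~\ref{Descent} will show that the choice of $F$ does not matter.

\begin{remark}[On global coordinates]\label{Coord}
The module $M$ is projective of rank $er$ over $B\Tt$. Using a device familiar from the theory of $\tau$-sheaves \cite{BP}, we choose a complement $M\oplus M'=B\Tt^n$ and extend $\tau$ by zero on $M'$. Then $\tau(v)=\Delta\,\sigma(v)$ for a matrix $\Delta\in\Mat_n(B\Tt)$. On $F\Tt^n=M_x\oplus M'_x$ the image of $\tau$ lies in $M_x$. Hence
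\[
M_x^\tau\;=\;\{\,v\in F\Tt^n:\ v=\Delta(x)\,\sigma(v)\,\}\,.
\]
\end{remark}

\subsection{Invariants over a Field}

Let $k\supset\Fq$ be a complete non-archimedean field and $F$ a complete algebraically closed extension of $k$. The following facts are classical; see \cite[\S3.3]{papanikolas} for (a) and (b), and \cite{lang} for (c). We include their short proofs.

\begin{lemma}\label{Classical}
\begin{enumerate}
\item Let $Q$ be a field with an endomorphism $\sigma$, and let $\Delta\in\Mat_n(Q)$. Solutions of $v=\Delta\,\sigma(v)$ that are linearly independent over the fixed field of $\sigma$ are linearly independent over $Q$.
\item The fixed field of $\sigma$ on $\Frac F\Tt$ is $\Fq(t)$.
\item For every $E\in\GL_d(F)$ there is a $G\in\GL_d(F)$ with $\sigma(G)=EG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise take a shortest relation $\sum c_iv_i=0$, with one coefficient equal to $1$. Applying $\Delta\,\sigma$ and subtracting gives the shorter relation $\sum(\sigma(c_i)-c_i)v_i=0$. So all $c_i$ are fixed, a contradiction.

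(b) The Gauss norm extends to an absolute value on $\Frac F\Tt$ with residue field $\kappa(t)$, where $\kappa$ is the residue field of $F$. Since $|\sigma(f)|=|f|^q$, every non-zero fixed element $f$ has norm $1$. Its reduction, written in lowest terms with monic denominator, has fixed coefficients. Hence $|f-f_0|<1$ for some $f_0\in\Fq(t)$. As $f-f_0$ is fixed too, it is zero.

(c) The system $\sigma(g)-Eg=0$ of $d$ equations of degree $q$ has no zeros at infinity and has Jacobian matrix $-E$. By B\'ezout's theorem it has exactly $q^d$ solutions $g\in F^d$. They form an $\Fq$-vector space, and we take a basis as the columns of $G$. By (a), applied to $E^{-1}$, the matrix $G$ is invertible.
\end{proof}

\begin{Def}
For $\Delta\in\Mat_n(k\Tt)$ let $h(\Delta)$ be the largest rank of a matrix $\Phi$ over $F\Tt$, with $n$ rows and any number of columns, such that $\Phi=\Delta\,\sigma(\Phi)$.
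\end{Def}

\begin{cor}\label{Translate}
In the situation of Remark~\ref{Coord}, the fiber $x^*\UCF$ is analytically trivial if and only if $h(\Delta(x))\ge er$.
\end{cor}

\begin{proof}
By (a) and (b) we have $h(\Delta(x))=\rk_{\Fq[t]}M_x^\tau=e\cdot\rk_AM_x^\tau$. This number is at most $er$, because the invariants lie in $M_x$, which has rank $er$ over $F\Tt$.
\end{proof}

\section{The Key-Lemma}\label{SectKey}

We keep the fields $k\subset F$ and fix $\Delta\in\Mat_n(k\Tt)$. Our aim is to compute $h(\Delta)$ without leaving $k$.

Only one estimate is needed. For $E\in\Mat_d(k)$ the map $T_E(R):=\Delta\,\sigma(R)\,E$ on $\Mat_{n\times d}(F\Tt)$ is additive and satisfies $|T_E(R)|\le|\Delta|\,|E|\,|R|^q$. So by induction
\begin{equation}\label{Contract}
|T_E^{\,j}(R)|\;\le\;\theta^j\,|R|\quad\text{for all }j\ge0,\qquad\text{provided that}\quad\theta:=|\Delta|\,|E|\,|R|^{q-1}<1\,.
\end{equation}

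\begin{prop}\label{Descent}
The number $h(\Delta)$ is the largest rank of a matrix $P\in\Mat_{n\times d}(k\Tt)$, for any $d\ge1$, that satisfies $P=\Delta\,\sigma(P)\,E$ for some $E\in\GL_d(k)$.
\end{prop}

\begin{proof}
Given $P$ and $E$, choose $G$ as in Lemma~\ref{Classical}~(c). Then
\[
\Delta\,\sigma(PG)\;=\;\Delta\,\sigma(P)\,EG\;=\;PG\,,
\]
and so $\rk P=\rk PG\le h(\Delta)$.

Conversely, let $\Phi=\sum\Phi_jt^j\in\Mat_{n\times m}(F\Tt)$ be a solution of $\Phi=\Delta\,\sigma(\Phi)$ of rank $h(\Delta)$. We first show that $\Phi$ is defined over a finite separable extension of $k$. With $\Delta=\sum\Delta_jt^j$ we have
\[
\Phi_j-\Delta_0\,\sigma(\Phi_j)\;=\;\sum_{i=1}^j\Delta_i\,\sigma(\Phi_{j-i})\,.
\]
The Jacobian matrix of this system in the entries of $\Phi_j$ is the identity. By induction on $j$, these entries are separable algebraic over $k$. Let $\Psi$ be a truncation of the series $\Phi$ with $|\Delta|\,|\Phi-\Psi|^{q-1}<1$. Its coefficients generate a finite separable extension $\ell$ of $k$. The matrices
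\[
T_{\Id}^{\,j}(\Psi)\;=\;\Phi-T_{\Id}^{\,j}(\Phi-\Psi)
\]
have entries in $\ell\Tt$ and converge to $\Phi$ by (\ref{Contract}). Since $\ell$ is complete, $\Phi$ has entries in $\ell\Tt=k\Tt\otimes_k\ell$.

Now put $d=m\,[\ell:k]$ and choose $G\in\Mat_{d\times m}(\ell)$ whose rows form a $k$-basis of $\ell^m$. They also form a $k\Tt$-basis of $\ell\Tt^m$. Thus
\[
\Phi=PG\qquad\text{and}\qquad\sigma(G)=EG
\]
for unique matrices $P\in\Mat_{n\times d}(k\Tt)$ and $E\in\Mat_d(k)$. As $\ell/k$ is separable, $\ell$ is spanned over $k$ by $q$-th powers. So the rows of $\sigma(G)$ again span $\ell^m$ over $k$, and $E$ is invertible. From
\[
\Phi\;=\;\Delta\,\sigma(PG)\;=\;\bigl(\Delta\,\sigma(P)\,E\bigr)\,G
\]
and the uniqueness of $P$ we get $P=\Delta\,\sigma(P)\,E$. Finally $\rk P\ge\rk\Phi=h(\Delta)$.
\end{proof}

We now relax the equation to inequalities. Write $|\minors P|$ for the largest norm of an $s\times s$ minor of $P$, taken to be $0$ if there is no such minor.

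\begin{keylemma}\label{Key}
Let $s\ge1$. Then $h(\Delta)\ge s$ if and only if there exist $d\ge1$, $P\in\Mat_{n\times d}(k\Tt)$ and $E\in\Mat_d(k)$ such that, with $R:=P-\Delta\,\sigma(P)\,E$,
\begin{equation}\label{Ineq}
|\det E|>0\,,\qquad|\Delta|\,|E|\,|R|^{q-1}<1\,,\qquad|R|\,|P|^{s-1}<|\minors P|\,.
\end{equation}
\end{keylemma}

\begin{proof}
If $h(\Delta)\ge s$, Proposition~\ref{Descent} provides such a pair with $R=0$.

Conversely, assume (\ref{Ineq}). We have $T_E^{\,j}(P)-T_E^{\,j+1}(P)=T_E^{\,j}(R)$. By (\ref{Contract}) the sequence $T_E^{\,j}(P)$ therefore converges to a matrix $P'$ over $k\Tt$ with
\[
P'=\Delta\,\sigma(P')\,E\qquad\text{and}\qquad|P'-P|\le|R|\,.
\]
Since $|\minors P|\le|P|^s$, the third inequality gives $|R|<|P|$. Hence corresponding $s\times s$ minors of $P$ and $P'$ differ by at most $|R|\,|P|^{s-1}<|\minors P|$. So some $s\times s$ minor of $P'$ is non-zero, and $h(\Delta)\ge\rk P'\ge s$ by Proposition~\ref{Descent}.
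\end{proof}

\section{Openness of the Analytically Trivial Locus}\label{SectOpen}

It remains to observe that the inequalities (\ref{Ineq}) persist in a neighborhood. Nothing about affinoid algebras is needed for this.

\begin{prop}\label{Semi}
Let $B$ be a Banach $\Fq$-algebra, $\Delta\in\Mat_n(B\Tt)$ and $s\ge0$. Then $\{x\in\CM(B):h(\Delta(x))\ge s\}$ is open in $\CM(B)$.
\end{prop}

\begin{proof}
We may assume $s\ge1$. Let $x$ lie in this set. The pairs that satisfy (\ref{Ineq}) for $\Delta(x)$ form an open subset of $\Mat_{n\times d}(k(x)\Tt)\times\Mat_d(k(x))$, and by Key-Lemma~\ref{Key} it is non-empty for some $d$. Polynomials are dense in $k(x)\Tt$, and fractions of elements of $B/\ker x$ are dense in $k(x)$. Taking a common denominator, we find $c\in B$ with $c(x)\ne0$ and matrices
\[
P\in\Mat_{n\times d}\bigl(B[1/c][t]\bigr)\,,\qquad E\in\Mat_d\bigl(B[1/c]\bigr)
\]
such that $\Delta(x),P(x),E(x)$ satisfy (\ref{Ineq}).

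For $f=\sum f_jt^j\in B\Tt$ the function $y\mapsto|f(y)|=\max_j|f_j(y)|$ on $\CM(B)$ is continuous. Indeed $|f_j(y)|\le|f_j|\to0$, so it is the uniform limit of the continuous functions $\max_{j\le N}|f_j(y)|$. All entries and minors occurring in (\ref{Ineq}) lie in $B\Tt[1/c]$. Therefore
\[
W\;:=\;\{\,y\in\CM(B):\ c(y)\ne0\ \text{ and }\ \Delta(y),P(y),E(y)\text{ satisfy (\ref{Ineq})}\,\}
\]
is an open neighborhood of $x$. By Key-Lemma~\ref{Key} we have $h(\Delta(y))\ge s$ for all $y\in W$.
\end{proof}

\begin{thm}[{B\"ockle--Hartl \cite[Thm.~5.5]{BH}}]\label{Open}
For every locally free rigid analytic $\tau$-sheaf $\UCF$ over $A(1)$ on an affinoid space $X$, the set
\[
\{\,x\in\CM(X):\ x^*\UCF\text{ is analytically trivial}\,\}
\]
is open in $\CM(X)$.
\end{thm}

\begin{proof}
By Corollary~\ref{Translate} this is the set of Proposition~\ref{Semi}, for the matrix $\Delta$ of Remark~\ref{Coord} and $s=er$.
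\end{proof}

\begin{remark}
The variants \cite[Remark~5.6 and Cor.~5.8]{BH} follow at once. If $X$ is quasi-separated with a locally finite admissible affinoid covering $\{X_i\}$, a subset of $\CM(X)$ is open when its intersection with each $\CM(X_i)$ is open there. So the theorem holds for such $X$. Also the map $X\to\CM(X)$ is continuous for the canonical topology, so the classical points with analytically trivial fiber form an open set for that topology.
\end{remark}

The role of $E$ is already visible in rank one.

\begin{example}
Take the family of \cite[Example~5.9]{BH}, where $A=\Fq[t]$, $B=L\langle a,b\rangle$ and $\Delta=a+bt$. The lowest coefficient $u$ of a non-zero invariant at $x$ satisfies $a(x)\,u^{q-1}=1$, so for $q>2$ it need not lie in $k(x)$. In contrast, we can simply choose $P=1$ and $E=a^{-1}$. Then $R=-(b/a)\,t$, and (\ref{Ineq}) for $s=1$ becomes $|b|<|a|$. This is the whole analytically trivial locus computed in \cite{BH}.
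\end{example}

\section{Trivializing Coverings}\label{SectCover}

The proof in \cite{BH} also yields invariant sections on an \'etale neighborhood. We did not need them for Theorem~\ref{Open}, but they can be recovered from $P$ and $E$. We use the geometric form of Lang's theorem \cite{lang}: the morphism $\GL_d\to\GL_d$, $G\mapsto\sigma(G)\,G^{-1}$, is a finite \'etale torsor under $\GL_d(\Fq)$.

\begin{prop}
In the situation of Theorem~\ref{Open}, let $x^*\UCF$ be analytically trivial. Then there are a wide affinoid neighborhood $U$ of $x$ and a finite \'etale $\GL_d(\Fq)$-torsor $V\to U$, for some $d$, such that on each connected component of $V$ the $\tau$-invariant sections of $\UCF$ have $A$-rank at least $r$.
\end{prop}

\begin{proof}
We may assume $r\ge1$. Take $c,P,E,W$ from the proof of Proposition~\ref{Semi} with $s=er$, and put $R=P-\Delta\,\sigma(P)\,E$. Choose real numbers with
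\[
|\Delta(x)|<\alpha\,,\qquad|E(x)|<\beta\,,\qquad|R(x)|<\gamma\,,\qquad\eta:=\alpha\beta\gamma^{q-1}<1\,.
\]
Let $U=\Spm B'$ be a wide affinoid neighborhood of $x$ such that $\CM(U)\subset W$ and the first three inequalities hold on all of $\CM(U)$. Then $c$ and $\det E$ are units in $B'$.

Fix a Banach norm on $B'$. Only finitely many coefficients of $\Delta$ have norm greater than $\alpha$, and these have spectral radius less than $\alpha$. Hence $|\sigma^j(\Delta)|\le\alpha^{q^j}$ for large $j$. Likewise $|\sigma^j(E)|\le\beta^{q^j}$ and $|\sigma^j(R)|\le\gamma^{q^j}$ for large $j$. So
\[
T_E^{\,j}(R)\;=\;\Delta\,\sigma(\Delta)\cdots\sigma^{j-1}(\Delta)\;\sigma^j(R)\;\sigma^{j-1}(E)\cdots\sigma(E)\,E
\]
has norm $O(\eta^{q^j/(q-1)})$, and $T_E^{\,j}(P)$ converges over $B'\Tt$ to a solution $P'$ of (\ref{Twisted}). For $y\in\CM(U)$ the matrix $P'(y)$ is the limit formed in the proof of Key-Lemma~\ref{Key}, so it has rank at least $er$.

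Let $V\to U$ be given by the pullback of Lang's torsor along $E:\Spec B'\to\GL_d$. On $V$ there is an invertible matrix $G$ with $\sigma(G)=EG$. The columns of $P'G$ are $\tau$-invariant, and they are sections of $\UCF$ because $\tau$ vanishes on $M'$. This matrix has rank at least $er$ at every point of $V$. So on each component $er$ of its columns are linearly independent over $\Fq[t]$.
\end{proof}

\begin{remark}
By \cite[Cor.~4.3]{BH}, if the invariants of a locally free $\tau$-sheaf of rank $r$ on a connected space have rank at least $r$, then they form a projective $A$-module of rank $r$ whose scalar extension is the whole $\tau$-sheaf. So $\UCF$ is trivial in the sense of \cite[Def.~4.1]{BH} on each component of $V$.
\end{remark}

\appendix
\section{Review of Analytic Points}

Let $B$ be a Banach $\Fq$-algebra. An \emph{analytic point} is a non-zero multiplicative semi-norm $x$ on $B$ bounded by the norm of $B$. Its \emph{residue field} $k(x)$ is the completion of $\Frac(B/\ker x)$. We write $f(x)$ for the image of $f\in B$ in $k(x)$, and use the same notation for power series and matrices. The set $\CM(B)$ of analytic points has the weakest topology that makes all functions $x\mapsto|f(x)|$, $f\in B$, continuous. For an affinoid space $X=\Spm B$ one puts $\CM(X)=\CM(B)$. The proof of Theorem~\ref{Open} uses only these definitions.

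Section~\ref{SectCover} uses three further facts from \cite[\S\S1.2, 1.3, 2.2]{berkovich}. An element of $B$ that vanishes at no analytic point is a unit. The spectral radius $\lim_N|f^N|^{1/N}$ of $f\in B$ equals $\max_x|f(x)|$. Finally, for affinoid $X$, each $x\in\CM(X)$ has a basis of neighborhoods of the form $\CM(U)$ with $U\subset X$ an affinoid subdomain. Such a $U$ is called a \emph{wide affinoid neighborhood} of~$x$.

\begin{thebibliography}{99}

\bibitem{anderson} G.~Anderson: \emph{$t$-motives}, Duke Math.\ J.\ {\bf 53} (1986), 457--502.

\bibitem{berkovich} V.~G.~Berkovich: \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math.\ Surveys and Monographs {\bf 33}, Amer.\ Math.\ Soc., 1990.

\bibitem{BH} G.~B\"ockle, U.~Hartl: \emph{Uniformizable families of $t$-motives}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 359} (2007), 3933--3972; arXiv:math/0411262.

\bibitem{BP} G.~B\"ockle, R.~Pink: \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Math.\ {\bf 9}, European Math.\ Soc., 2009.

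\bibitem{drinfeld} V.~G.~Drinfeld: \emph{Elliptic modules}, Math.\ USSR-Sb.\ {\bf 23} (1974), 561--592.

\bibitem{hartl} U.~Hartl: \emph{Period spaces for Hodge structures in equal characteristic}, Ann.\ of Math.\ {\bf 173} (2011), 1241--1358; arXiv:math/0511686.

\bibitem{JongPut} J.~de Jong, M.~van der Put: \emph{\'Etale cohomology of rigid analytic spaces}, Doc.\ Math.\ {\bf 1} (1996), 1--56.

\bibitem{katz} N.~Katz: \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math.\ {\bf 350}, Springer, 1973, 69--190.

\bibitem{KL} K.~S.~Kedlaya, R.~Liu: \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque {\bf 371} (2015); arXiv:1301.0792.

\bibitem{lang} S.~Lang: \emph{Algebraic groups over finite fields}, Amer.\ J.\ Math.\ {\bf 78} (1956), 555--563.

\bibitem{lubo} W.~L\"utkebohmert: \emph{Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen}, Math.\ Z.\ {\bf 152} (1977), 127--143.

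\bibitem{papanikolas} M.~A.~Papanikolas: \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent.\ Math.\ {\bf 171} (2008), 123--174; arXiv:math/0506078.

\bibitem{taelman} L.~Taelman: \emph{Artin $t$-motifs}, J.\ Number Theory {\bf 129} (2009), 142--157; arXiv:0809.4351.

\end{thebibliography}

\end{document}
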